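\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,parskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\PGL}{\operatorname{PGL}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Lines on smooth surfaces in small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subset\PP^3$ be a smooth surface of degree $d\geq 3$ in characteristic $p>0$,
and let $q$ be the largest power of $p$ dividing one of $d, d-1, d-2$.
We prove that $S$ contains at most $Cqd^2$ lines, for an absolute constant $C$,
unless it is the Fermat surface of degree $q+1$.
Thus in every characteristic the number of lines is essentially at most quadratic for almost all degrees.
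The main ingredient is a descent along Frobenius which replaces the flecnodal divisor
when the Hessian matrix of $S$ vanishes.
\end{abstract}

\maketitle

\section{Introduction}

By work of Salmon and Clebsch \cite{Clebsch}, a smooth complex surface of degree $d\geq 3$ in $\PP^3$
contains at most $d(11d-24)$ lines, since they all lie on the flecnodal divisor.
The lower order terms were improved by Segre \cite{Segre} and by Bauer and Rams \cite{BR}.
The order of growth is correct, as the Fermat surface has $3d^2$ lines.
Thanks to Voloch \cite{Voloch}, the method extends to characteristic $p>d$.

In small characteristic the flecnodal divisor may degenerate, and these bounds fail.
Rams and Sch\"utt \cite{RS} showed that the maximum for quartics in characteristic $3$ is $112$,
attained only by the Fermat quartic.
For arbitrary $d$ and $p$, Koll\'ar gave the bound $d^4$ \cite[Prop.~26]{Kollar}.
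Page, Ryan and Smith \cite{PRS} lowered it to $d^2(d^2-3d+3)$.
For $d>3$ they proved that equality holds exactly for the \emph{Hermitian} surfaces,
i.e.~the Fermat surfaces of degree $p^i+1$ up to projective equivalence over the algebraic closure.
They also asked what happens between quadratic and quartic growth.
Our main result says that the failure of the quadratic bound is controlled by the $p$-adic expansion of $d$:

\begin{Theorem}
\label{thm}
There is an absolute constant $C$ with the following property.
Let $S\subset\PP^3$ be a smooth surface of degree $d\geq 3$ over a field of characteristic $p>0$,
and let $q\geq 1$ be the largest power of $p$ which divides one of $d,d-1,d-2$.
Then either $S$ is Hermitian, or $S$ contains at most $Cqd^2$ lines.
\end{Theorem}

The proof will be completed in Section \ref{s:descent}.
The order of magnitude is optimal at both ends of the range:
for $q=1$ by the Fermat surfaces, and for $q=d-1$ by Example \ref{ex}.
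For most degrees $q$ is small, so the exponent drops from $4$ to $2$, even for $p=2,3$:

\begin{Corollary}
Let $Q$ be a power of $p$. If $d>Q$ and $d\not\equiv 0,1,2 \bmod Q$,
then every smooth surface of degree $d$ in characteristic $p$ contains at most $CQd^2$ lines.
In particular, for fixed $p$ and any function $\psi(d)\to\infty$,
the bound $\psi(d)\,d^2$ holds for a set of degrees of density one.
\end{Corollary}

We sort the lines by the inseparable degree of the Gauss map along them (Section \ref{s:contact}),
in the spirit of the order sequences of St\"ohr and Voloch \cite{SV}.
The separable lines are counted in Section \ref{s:sep}.
That section is a quantitative form of an inseparability argument from \cite{Voloch} and \cite[Prop.~30]{Kollar},
and we claim no novelty for the case $q=1$.
The inseparable lines lead to equations $\sum x_iG_i^r=0$,
familiar from the theory of non-reflexive varieties \cite{Hefez}, \cite{KP}.
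Here B\'ezout's theorem only gives $O(r^2d^2)$ lines, which is the truth for Hermitian surfaces.
The main work, in Sections \ref{s:insep} and \ref{s:descent}, is to improve on this for all other surfaces.

We do not know whether the factor $q$ can be omitted whenever $d-1$ is not a power of $p$.
The last section gives some evidence for this:

\begin{Proposition}
\label{prop:21}
Let $S=\{f=0\}\subset\PP^3$ be a smooth surface of degree $d\geq 3$
over an algebraically closed field of characteristic $p\nmid 2(d-1)$.
If the Hessian determinant of $f$ is not a square modulo $f$, then $S$ contains fewer than $21d^2$ lines.
\end{Proposition}

\section{Contact equations}
\label{s:contact}

We may assume that the ground field $k$ is algebraically closed.
We identify linear subspaces of $\PP^3$ with those of $V=k^4$.
All constants implied by $O(\cdot)$ and $\ll$ are absolute.
Fix a smooth surface $S=\{f=0\}$ of degree $d\geq 3$; it contains finitely many lines (see \cite{PRS}).
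The following surfaces are worth keeping in mind.

\begin{Example}
\label{ex}
Let $q\geq 3$ be a power of $p$ and
\[
f=x_1^qx_2+x_1x_2^q+x_3^qx_4+x_3x_4^q+x_2^{q-1}x_4^2.
\]
The partial derivatives show that $S$ is smooth.
It is not Hermitian, since $f\notin(x_1^q,\dots,x_4^q)$.
For $\lambda\in\F_{q^2}$, put $u=x_1+\lambda^qx_3$.
On the plane $x_4=\lambda x_2$ we have
$f=x_2(u^q+ux_2^{q-1}+\lambda^2x_2^q)$.
Hence $S$ contains more than $q^3$ lines.
Together with Theorem \ref{thm}, this gives a family with cubic growth, as asked for in \cite{PRS}.
\end{Example}

Choose coordinates such that the plane $\Pi=\{x_4=0\}$ is nowhere tangent to $S$, and expand
\[
f(x+\tau v)=\sum_j a_j(x,v)\tau^j,\qquad (x,v)\in\PP^3\times\Pi.
\]
The form $a_j$ has bidegree $(d-j,j)$.
A line $L\subset S$ meets $\Pi$ in a single point $v_L$, and all $a_j$ vanish on the curve
$\tilde L=L\times\{v_L\}$.

The scheme $X=\{a_0=a_1=0\}$ is a $\PP^1$-bundle over $S$.
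Line bundles on $\PP^3\times\Pi$ have no $H^1$, so the Koszul resolution of its ideal sheaf shows:
\begin{equation}
\label{eq:X}
\text{no non-zero form of degree $<d-1$ in $x$ vanishes on $X$.}
\end{equation}
We will apply this only to conditions which depend on $x$ and the line $\langle x,v\rangle$.
Such a condition holds identically for $v\in\Pi$ if and only if it does so for $v\in\PP^3$.

Let $w_1,w_2,w_3$ be forms of bidegrees $(\alpha_i,\beta_i)$.
Cut with a general plane in the first factor and apply B\'ezout's inequality for isolated solutions
\cite[\S12.2, 12.3]{Fulton}.
The number of lines $L$ such that $\tilde L$ is an irreducible component of $\{f=w_1=w_2=w_3=0\}$ is then at most
\begin{equation}
\label{eq:Bez}
d\,(\alpha_1\beta_2\beta_3+\beta_1\alpha_2\beta_3+\beta_1\beta_2\alpha_3).
\end{equation}

Since $S$ is smooth, the Gauss map restricts to a morphism of degree $d-1$ from $L$ to the pencil of planes containing $L$.
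Let $e(L)$ be its inseparable degree, a power of $p$ dividing $d-1$.
We call $L$ \emph{separable} if $e(L)=1$, and \emph{inseparable} otherwise.

\begin{Lemma}
\label{lem:local}
Let $e=e(L)$.
If $e=1$, then the scheme $\{a_0=a_1=a_2=0\}$ is \'etale over $S$ at a general point of $\tilde L$.
If $e>1$, then $\tilde L$ is an irreducible component of $\{a_0=a_1=a_e=a_{e+1}=0\}$.
\end{Lemma}

\begin{proof}
Take affine coordinates $(t,y,z)$ on $\PP^3\setminus\Pi$ with $L=\{y=z=0\}$, and write $v=(1,y',z')$.
Modulo $(y,z,y',z')^2$ we have
\[
\sum_j a_j\tau^j\equiv(y+\tau y')A(t+\tau)+(z+\tau z')B(t+\tau),
\]
where $(A:B)$ is the Gauss map of $L$.
Let $t_0$ be general.
After a linear change of $y,z$ we may assume that $A(t_0)\neq0$ and that $B$ has a zero of order exactly $e$ at $t_0$.
If $e=1$, the Jacobian matrix of $(a_0,a_1,a_2)$ with respect to $(y,y',z')$ is triangular and invertible at $t_0$.
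If $e>1$, the same holds for $(a_0,a_1,a_e,a_{e+1})$ with respect to $(y,y',z,z')$.
\end{proof}

\begin{Lemma}
\label{lem:count}
Fix $e\leq d-1$ and consider the lines $L\subset S$ with $1<e(L)\leq e$.
\begin{enumerate}
\item[(a)]
Let $w_1,w_2$ be forms of bidegrees $(\alpha_i,\beta_i)$ and $Z=\{f=w_1=w_2=0\}$.
The number of these lines such that $\tilde L\subset Z$, and $Z$ has dimension $2$ at a general point of $\tilde L$, is
\[
\ll d\,(e\alpha_1\beta_2+e\alpha_2\beta_1+d\beta_1\beta_2).
\]
\item[(b)]
Let $w$ be a form of bidegree $(\alpha,\beta)$ which does not vanish on $X$.
The number of these lines such that $w$ vanishes on $\tilde L$ is $\ll ed\,(\alpha+\beta d)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $w_3$ be a general form of bidegree $(d,e+1)$ in the ideal $(a_0,\dots,a_{e+1})$.
By Lemma \ref{lem:local}, it does not vanish on any two-dimensional component of $Z$ containing one of the curves $\tilde L$.
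So (a) follows from \eqref{eq:Bez}.
For (b), take $w_1=a_1$ and $w_2=w$.
\end{proof}

\section{Separable lines}
\label{s:sep}

Let $\mathcal S$ and $\mathcal Q$ be the tautological sub- and quotient bundle on the Grassmannian of lines,
and let $\sigma$ be the Pl\"ucker class.
On the variety of flags (point, line, plane), write $H$ and $H'$ for the hyperplane classes of the point and of the plane.
The Whitney formula gives
\begin{equation}
\label{eq:flag}
c_2(\mathcal S^\vee)=H\sigma-H^2,\qquad c_2(\mathcal Q)=H'\sigma-H'^2.
\end{equation}

\begin{Proposition}
\label{prop:sep}
The surface $S$ contains at most $(24q+16)d^2$ separable lines.
\end{Proposition}

\begin{proof}
Let $L$ be separable.
By Lemma \ref{lem:local}, $\tilde L$ lies on a unique component $Y$ of $\{a_0=a_1=a_2=0\}$,
and this scheme is \'etale over $S$ at a general point of $Y$.
As $a_2$ has degree $2$ on the fibres of $X\to S$,
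at most two components $Y$ occur, each of degree $b\leq2$ over $S$.
For general $(x,v)\in Y$, the line $\ell=\langle x,v\rangle$ is not contained in $S$.
Let $\kappa$ be its order of contact with $S$ at $x$.
Then $\tilde L$ is a component of $\{a_0=a_1=a_2=a_\kappa=0\}$,
so by \eqref{eq:Bez} the surface $Y$ accounts for at most $(3\kappa+2)d^2$ separable lines.
It remains to prove that $\kappa\leq4q+2$.

Replace $Y$ by the closure of the set of flags $(x,\ell,T_xS)$.
The map $\pi$ from $Y$ to the Grassmannian is generically finite onto its image.
Its inseparable degree $\iota$ is the length of the fibre of $\pi$ at a general point of $Y$.
At such a point choose affine coordinates in which $x$ is the origin, $\ell=\{y=z=0\}$, and $S$ is the graph of a power series
\[
z=h(t,y)=h_0(t)+yh_1(t)+y^2h_2(t)+\cdots
\]
without linear term.
Here $h_0$ has order $\kappa$, and $h_1'(0)\neq0$ because $\ell$ is a simple root of $a_2$.
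The line which $Y$ attaches to the point of $S$ over $(t,0)$ has direction $(1,m,h_0'+mh_1)$, where $m(0)=0$ and
\[
h_0^{[2]}+mh_1'+m^2h_2=0.
\]
(Square brackets denote Hasse derivatives.)
Hence $m\equiv0 \bmod t^{\kappa-2}$, and $\pi$ is constant on the subscheme $\{y=t^{\kappa-2}=0\}$.
This shows that $\kappa\leq\iota+2$.

On $Y$ we have $H'=(d-1)H$ and $H^2=bd$. So \eqref{eq:flag} yields
\[
\deg\pi^*\big((d-1)c_2(\mathcal S^\vee)-c_2(\mathcal Q)\big)=b\,d(d-1)(d-2).
\]
The left-hand side is divisible by $\iota$, a power of $p$.
Thus $\iota\leq q$ for $p$ odd, and $\iota\leq4q$ for $p=2$.
\end{proof}

\section{Inseparable lines}
\label{s:insep}

In this section and the next we assume that $p\mid d-1$, so that $q$ is the exact power of $p$ in $d-1$,
and that $S$ is not Hermitian.
We call a set of lines \emph{negligible} if it has $O(qd^2)$ elements.
We have to show that the inseparable lines are negligible.
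If $t$ is an integral power of $p$, possibly with negative exponent,
then $z^{(t)}$ denotes the entrywise $t$-th power of a vector or matrix $z$.
The same notation applies to subspaces of $V$.
Orthogonal complements refer to the form $x\cdot y=\sum x_iy_i$, and $D_v=\sum v_i\partial_i$.

On an inseparable line $L$, all $\partial_if$ restrict to $p$-th powers, so the forms $D_v\partial_if$ vanish on $\tilde L$.
If one of them is non-zero, we are done by \eqref{eq:X} and Lemma \ref{lem:count}(b).
Otherwise all $\partial_if$ are $p$-th powers.
Write $\partial_if=G_i^r$, with $r$ the largest possible power of $p$.
By Euler's formula,
\[
f=\sum_i x_iG_i^r,\qquad d-1=rn,\qquad n=\deg G_i.
\]
Since $S$ is smooth, the $G_i$ have no common zero, and they define a morphism $G:\PP^3\to\PP^3$.
For $n=1$ the surface would be Hermitian by Lang's theorem (see \cite{Beauville}), so $n\geq2$.

The tangent planes along a line $L\subset S$ contain $L$.
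Hence $G$ maps $L$ onto the line
\[
L'=(L^\perp)^{(1/r)},
\]
and $e(L)$ is $r$ times the inseparable degree of $G|_L$.
If $e(L)>r$, then $G\wedge D_vG$ vanishes on $\tilde L$.
This vector of forms is non-zero by the choice of $r$, and it has degree $2n-1<d-1$ in $x$.
So these lines are negligible, and from now on \emph{we only consider lines with $e(L)=r$}.
For these, $G(x)$ and $D_vG(x)$ span $L'$ at a general point $(x,v)\in\tilde L$.

By Lemma \ref{lem:local} and \eqref{eq:Bez} there are $O(r^2d^2)$ such lines.
Thus we may assume that $r$ exceeds any given absolute constant.
Then \eqref{eq:X} and Lemma \ref{lem:count}(b) give:
\begin{equation}
\label{eq:negl}
\begin{gathered}
\text{if $w\neq0$ has bidegree $(O(n),O(1))$,}\\
\text{then the lines with $w|_{\tilde L}=0$ are negligible.}
\end{gathered}
\end{equation}

\begin{Lemma}
If $G$ is not generically \'etale, then the lines are negligible.
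\end{Lemma}

\begin{proof}
The vectors $G,\partial_1G,\dots,\partial_4G$ have rank at most $3$.
So they are orthogonal to a non-zero vector $y$ of forms of degree at most $3n<d$.
For $x\in L$ we find $y(x)\in L'^\perp$, that is, $y(x)^{(r)}\in L$.
Hence $x\wedge v\wedge y^{(r)}$ vanishes on every $\tilde L$.
If it vanished on $X$, then $y(x)^{(r)}$ would lie on all tangent lines at a general point $x\in S$.
It would be a non-zero multiple of $x$, and $k(S)$ would consist of $p$-th powers, which is absurd.
So Lemma \ref{lem:count}(b) applies with $\alpha\leq3d$ and $\beta=1$.
\end{proof}

Assume from now on that $G$ is generically \'etale.
Expand $G(x+\tau v)=\sum_j D_v^{[j]}G\,\tau^j$.
Since $G(L)$ is a line, the forms
\[
W_j=G\wedge D_vG\wedge D_v^{[j]}G\qquad(j\geq2)
\]
vanish on every $\tilde L$.
By \eqref{eq:negl}, we may assume that $W_2=W_3=W_4=0$.
In that case $G$ is a projective transformation whose coefficients are Frobenius powers:

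\begin{Lemma}
\label{lem:M}
There are a power $\rho\geq3$ of $p$, a form $\varphi$,
and a generically invertible $4\times4$ matrix $M_0$ of coprime forms, not all of them $p$-th powers, such that
\[
M(x)\,x=\varphi(x)\,G(x)\qquad\text{for } M=M_0^{(\rho)}.
\]
Moreover $W_j\neq0$ for some $j\leq\rho+2$.
\end{Lemma}

\begin{proof}
Suppose that $W_2=\dots=W_m=0$ with $m\geq4$.
This means that the image of every line has contact of order $>m$ with its tangent, at all points where $G$ is \'etale.
At such a point $x_0$, choose affine coordinates on source and target with
\[
G(w)=w+g_2(w)+g_3(w)+\cdots,
\]
where $g_j$ is homogeneous of degree $j$.
In these coordinates our assumption reads
\begin{equation}
\label{eq:aff}
D_v^{[j]}G(w)\wedge D_vG(w)=0\qquad(2\leq j\leq m).
\end{equation}
Setting $w=0$ gives $g_j(v)=\gamma_j(v)v$ for scalar forms $\gamma_j$.
After composing with the projective transformation $w\mapsto w/(1+\gamma_2(w))$, we may assume that $g_2=0$.
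If $g_2=\dots=g_{j-1}=0$ and $3\leq j\leq m$,
then the part of $D_v^{[j-1]}G\wedge D_vG$ which is linear in $w$ equals $\gamma_j(v)\,w\wedge v$.
So $g_j=0$ by \eqref{eq:aff}.

Thus $G$ agrees up to order $m$ at $x_0$ with a projective transformation $M(x_0)$.
By construction, $M(x_0)$ is a regular function of the $2$-jet of $G$ at $x_0$.
We obtain a rational map $M:\PP^3\dashrightarrow\PGL_4$, independent of $m$, and non-constant since $n\geq2$.
Let $\rho$ be the largest power of $p$ such that the ratios of its entries are $\rho$-th powers.
The $2$-jets of $G$ and of $M(x_0)$ at $x_0+w$ agree modulo $(w)^{m-1}$.
Hence $M(x_0+w)\equiv M(x_0)$ modulo $(w)^{m-1}$.
For general $x_0$ this forces $\rho\geq m-1$, which proves the claims on $\rho$ and $W_j$.
Finally $Mx$ is proportional to $G$, and the factor is a form because the $G_i$ are coprime.
\end{proof}

Applying Lemma \ref{lem:count}(b) to this $W_j$, we see that the number of lines is
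\begin{equation}
\label{eq:rrho}
\ll r\rho\,d^2.
\end{equation}
The next lemma uses that $G$ has no base points.

\begin{Lemma}
\label{lem:phi}
Either $\rho\mid n$, or $\varphi$ is constant.
\end{Lemma}

\begin{proof}
Assume that $\varphi$ is not constant.
The columns of $M$ are
\[
M_i=\partial_i(Mx)=\varphi\,\partial_iG+(\partial_i\varphi)\,G\qquad(i=1,\dots,4).
\]
As the entries of $M$ are coprime, $\varphi$ is squarefree.
The minors $M_i\wedge M_l$ are divisible by $\varphi$.
Being $\rho$-th powers, they are divisible by $\varphi^\rho$.
Now
\[
\varphi^2\,\partial_iG\wedge G=M_i\wedge Mx
\]
and $\rho\geq3$, so $\partial_iG\wedge G$ vanishes on the reduced surface $T=\{\varphi=0\}$.
Since $G$ has no zeros, $\partial_iG=\lambda_iG$ on $T$ with $\lambda_i\in H^0(T,\OO_T(-1))=0$.
Euler's formula gives $p\mid n$.

It follows that $\deg\varphi=\deg M+1-n\equiv1\bmod p$.
So a general plane section of $T$ has a component $\Gamma$ of degree prime to $p$, and some column $M_i$ is non-zero on $\Gamma$.
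There $M_i$ is proportional to $G$.
Hence the map defined by $G$ on the normalisation of $\Gamma$ factors through the Frobenius morphism of degree $\rho$.
This gives $\rho\mid n\deg\Gamma$, and so $\rho\mid n$.
\end{proof}

If $\rho\mid n$, then $r\rho\leq q$, and the lines are negligible by \eqref{eq:rrho}.
The same holds if $\rho\leq4$.

\section{Descent along Frobenius}
\label{s:descent}

We are left with the case
\[
G=M(x)\,x,\qquad M=M_0^{(\rho)},\qquad\deg M=n-1,\qquad\rho>4.
\]
Here $q=r$, so we have to prove that there are $O(rd^2)$ lines.
We start with a rigidity statement which will ensure that our equations are non-trivial.

\begin{Lemma}
\label{lem:rigid}
Let $v\in V$ be general, and let $F$ be a $4\times4$ matrix of forms of degree $c$, with $2c<n-1$.
If $F(x)$ preserves $\langle M(x)x,M(x)v\rangle$ for general $x$, then $F$ is a scalar matrix.
\end{Lemma}

\begin{proof}
The set $\{(x,z): M(x)z=0\}\subset\PP^3\times\PP^3$ misses the diagonal, so it has dimension at most $2$.
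Hence the general point $v$ lies on the line $\langle x,z\rangle$ for only finitely many such pairs.
In other words, $Mx$ and $Mv$ are linearly independent outside a finite set $Z\subset\PP^3$.
In particular:
\begin{equation}
\label{eq:sat}
\begin{gathered}
\text{a vector of forms which lies generically in $\langle Mx,Mv\rangle$}\\
\text{is a combination of $Mx$ and $Mv$ with forms as coefficients.}
\end{gathered}
\end{equation}
So $F$ acts on $\langle Mx,Mv\rangle$ through a $2\times2$ matrix of forms.
On an irreducible finite cover of $\PP^3$, this matrix has an eigenvalue $\lambda$, a section of $\OO(c)$.
Write a corresponding eigenvector as $Mz$, where $z$ is a rational map to $\PP^3$ with $z\in\langle x,v\rangle$.

We claim that $F-\lambda$ has rank at most one.
Otherwise two of its rows cut out a line $\Lambda$ containing $Mz$.
Restrict the cover to a general plane, which avoids $Z$.
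Let $\Sigma$ be a modification of one of the components on which $z$ and $\Lambda$ are morphisms,
and let $H$ be the hyperplane class of the point $x$.
Then $Mz$ defines a morphism $\Sigma\to\PP^3$ with hyperplane class $\eta=(n-1)H+z^*\OO(1)$.
The class $2cH-\Lambda^*\sigma$ is effective.
Since $c_2(\mathcal S^\vee)$ is non-negative, \eqref{eq:flag} gives
\[
0<(n-1)\,\eta.H\leq\eta^2\leq\eta.\Lambda^*\sigma\leq2c\,\eta.H.
\]
This contradiction proves the claim.

The vanishing of the $2\times2$ minors of $F-\lambda$ shows that $\lambda$ is rational in $x$, hence a form.
If $F\neq\lambda$, we can write $F-\lambda=P\,y^{\mathsf T}$ with non-zero vectors $P,y$ of forms of degree at most $c$.
The $G_i$ are a regular sequence of degree $n>c$, so $y\cdot G\neq0$.
From $(F-\lambda)G=(y\cdot G)P$ we conclude that $P\in\langle Mx,Mv\rangle$.
This contradicts \eqref{eq:sat}, because $c<n-1$.
\end{proof}

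By \eqref{eq:negl} we may discard the lines on which $\det M$ vanishes.
Since $D_vG=Mv$, the other lines satisfy
\begin{equation}
\label{eq:ML}
M(x)\,L=(L^\perp)^{(1/r)}\qquad\text{for general } x\in L.
\end{equation}
We use this in two ways.
First, the space $M_0(x)L^{(1/\rho)}$ does not depend on $x\in L$.
Put
\[
E_u=\adj(M_0)\,D_uM_0\qquad(u\in V),
\]
a matrix which is linear in $u$ and of degree at most $4(n-1)/\rho$ in $x$.
Differentiation along $L$ shows:
\begin{equation}
\label{eq:E}
E_v(x)\ \text{ preserves }\ L^{(1/\rho)}\qquad\text{for }(x,v)\in\tilde L.
\end{equation}
By Euler's formula $E_x$ is scalar.
For general $u$ the matrix $E_u$ is not scalar, since the entries of $M_0$ are coprime and not all $p$-th powers.

A matrix $E$ preserves the line with Pl\"ucker vector $\omega$ if and only if $E\omega$ is proportional to $\omega$,
where $E$ acts on $\bigwedge^2V$ as a derivation.
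For $u=(u_1,u_2,u_3,0)$, the condition that $E_u(x)$ preserves this line is therefore a linear system
\[
R(x,\omega)\,u=0,
\]
where $R$ is a $15\times3$ matrix whose entries are quadratic in $\omega$.

\begin{Lemma}
\label{lem:rank}
Outside a negligible set of lines, $R(x,L^{(1/\rho)})$ has rank $2$ for general $x\in L$.
Its kernel is then spanned by $v_L$.
\end{Lemma}

\begin{proof}
Let $\delta\geq1$ be the dimension of the span of the $E_u(x)$ modulo scalars, for general $x\in\PP^3$.
A non-scalar matrix $E$ preserves at most a two-dimensional family of lines.
Indeed such a line either lies in an eigenspace, or equals $\langle z,Ez\rangle$ for its general point $z$.
So a general line is not preserved by any member of a given pencil of non-scalar matrices.
Hence $R$ has a minor of size $\min(\delta,2)$ which is non-zero on the product of $\PP^3$ and the Grassmannian.

The $\rho$-th power of this minor, evaluated at $(x,\ell^{(1/\rho)})$, is a form $\Phi(x,\ell)$.
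It is a polynomial in $x_1^\rho,\dots,x_4^\rho$, of degree $O(n)$ in $x$,
and has degree at most $4$ in the Pl\"ucker coordinates of $\ell$.
The non-zero polynomial $\Phi(x,x'\wedge v)$ has degree $<\rho$ in $x'$, so it stays non-zero when we set $x'=x$.
By \eqref{eq:negl} we may therefore assume that $R(x,L^{(1/\rho)})$ has rank at least $\min(\delta,2)$.
By \eqref{eq:E} its kernel contains $v_L$, which settles the case $\delta\geq2$.
If $\delta=1$, it follows that $E_v$ is scalar on $\tilde L$.
Then all lines are negligible by \eqref{eq:negl}.
\end{proof}

As it stands, \eqref{eq:E} is an equation of degree about $\rho$ in $v$, which may be far too large.
The second use of \eqref{eq:ML} is to extract $r$-th roots of $L$ by linear operations.
Write
\[
\rho=r^js,\qquad j\geq0,\qquad r^{-1/2}\leq s<r^{1/2}.
\]
For $0\leq i<j$ we have $r^i\leq\rho$, so $M^{(1/r^i)}$ is a matrix of forms of degree $(n-1)/r^i$.
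Define lines depending on $(x,v)$ by
\[
\ell_0=\langle x,v\rangle,\qquad\ell_{i+1}=\big(M^{(1/r^i)}(x)\,\ell_i\big)^\perp\qquad(0\leq i<j).
\]
The Pl\"ucker coordinates of $\ell_j$ are linear in $v$ and of degree at most $2n$ in $x$, whatever the value of $j$.
By \eqref{eq:ML} and induction, $\ell_i=L^{(1/r^i)}$ at a general point of $\tilde L$.
So \eqref{eq:E} says that on $\tilde L$
\begin{equation}
\label{eq:descent}
E_v^{(s)}\text{ preserves }\ell_j,\qquad\text{or equivalently,}\qquad E_v\text{ preserves }\ell_j^{(1/s)}.
\end{equation}

\begin{Proposition}
\label{prop:last}
The lines are negligible.
\end{Proposition}

\begin{proof}
Assume first that $1\leq s\leq4$. Then $j\geq1$.
The first condition in \eqref{eq:descent} is given by forms of bidegree $(O(n),O(1))$.
By \eqref{eq:negl} it suffices to show that it does not hold identically.
Suppose that it does, and fix a general $v\in V$.
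If a matrix $F$ preserves $(B\ell)^\perp$, with $B$ invertible,
then $F^{\mathsf T}$ preserves $B\ell$ and $\adj(B)F^{\mathsf T}B$ preserves $\ell$.
Starting from $E_v^{(s)}$, apply this with $B=M^{(1/r^i)}$ for $i=j-1,\dots,1$, and transpose once more.
We obtain a non-scalar matrix which preserves $M\ell_0=\langle Mx,Mv\rangle$.
Its degree is at most
\[
4(n-1)\sum_{i=1}^jr^{-i}\leq 8(n-1)/r.
\]
For $r>16$ this contradicts Lemma \ref{lem:rigid}.

In the other cases put $t=\max(s,1/s)\leq\sqrt r$.
We discard the lines excluded in Lemma \ref{lem:rank}.
For each remaining line we choose two rows of $R$ which are independent at $(x,L^{(1/\rho)})$ for general $x\in L$,
and a coordinate which is non-zero at $v_L$.
There are only boundedly many choices, so we may assume that they are the same for all lines, and that the coordinate is $v_1$.

If $s>4$, we raise the coefficients of the two rows to the $s$-th power and evaluate at $\ell_j$.
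The cross product of the resulting vectors is a vector $\Xi(x,v)$ of forms of bidegree $(O(n),4)$.
At a general point of $\tilde L$ it is a non-zero multiple of $v^{(s)}$.
Put
\[
w_1=v_1^s\,\Xi_2-v_2^s\,\Xi_1,\qquad w_2=v_1^s\,\Xi_3-v_3^s\,\Xi_1.
\]
For fixed general $x\in L$, the point $v_L$ is an isolated solution of $w_1=w_2=0$.
Otherwise the maps $v^{(s)}$ and $\Xi$ to $\PP^2$ would agree on a curve $\Gamma\subset\Pi$ through $v_L$,
giving $s\deg\Gamma\leq4\deg\Gamma$.

If $s<1$, we evaluate the two rows at $\ell_j^{(t)}$.
Their cross product $\Xi$ has bidegree $(O(tn),4t)$, and at a general point of $\tilde L$ it is a non-zero multiple of $v$.
Put
\[
w_1=v_1\Xi_2-v_2\Xi_1,\qquad w_2=v_1\Xi_3-v_3\Xi_1.
\]
As $\Xi$ depends on $v$ only through $v^{(t)}$,
the Jacobian matrix of $(w_1,w_2)$ with respect to $(v_2,v_3)$ is $-\Xi_1$ times the identity.
Again $v_L$ is an isolated solution.

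In both cases $\{f=w_1=w_2=0\}$ is quasi-finite over $S$ at a general point of $\tilde L$, so it has dimension $2$ there.
The forms $w_i$ have bidegree $(O(tn),O(t))$.
By Lemma \ref{lem:count}(a), the number of lines is
\[
\ll d\,(r\cdot tn\cdot t+dt^2)\ll t^2d^2\leq rd^2.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{thm}}

By Proposition \ref{prop:sep} there are $O(qd^2)$ separable lines.
If $p\nmid d-1$, there are no others.
If $p\mid d-1$ and $S$ is not Hermitian, then Section \ref{s:insep} and Proposition \ref{prop:last}
cover the inseparable lines by a bounded number of negligible sets. \qed

\section{A bound without $q$}

We conclude with a case where the Hodge index theorem can take the place of the flecnodal divisor.

\subsection*{Proof of Proposition \ref{prop:21}}

The second fundamental form of $S$ at $x$ is induced by the Hessian quadratic form of $f$ on the tangent plane.
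It has only finitely many zeros.
Indeed, along a curve of zeros the Hessian form would be the product of $\nabla f$ with a section of $\OO(-1)^4$, hence zero.
Euler's formula would then give $(d-1)\nabla f=0$ on the curve, which is impossible.

Up to squares, the discriminant of the second fundamental form is the Hessian determinant.
So the asymptotic directions form an integral surface $Y\subset\PP(T_S)$, of class $2\sigma+(d-4)H$.
The Chern classes of $S$ and adjunction give
\[
H^2=2d,\qquad H.\sigma=d(3d-4),\qquad\sigma^2=d(d^2-4),\qquad\omega_Y=\OO_Y((3d-8)H).
\]
The $N$ lines on $S$ lift to disjoint curves on $Y$, since distinct lines through a point have distinct directions.
All lines are separable, so $Y$ is smooth at the general point of each lift by Lemma \ref{lem:local}.
Let $L_1,\dots,L_N$ be their strict transforms on the minimal resolution of the normalisation of $Y$.
The canonical class of this surface is $(3d-8)H$ minus an effective divisor containing no $L_i$.
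Hence $L_i^2\geq-(3d-6)$, while $H.L_i=1$ and $\sigma.L_i=0$.
For $\Delta=H+\frac1{3d-6}\sum L_i$, the Hodge index theorem gives
\[
2d+\frac N{3d-6}\leq\Delta^2\leq\frac{(H.\sigma)^2}{\sigma^2}=\frac{d(3d-4)^2}{d^2-4}.
\]
Therefore
\[
N\leq\frac{3d\,(7d^2-24d+24)}{d+2}<21d^2.
\]
For $d=3$ the first bound is $27$. \qed

\end{document}
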